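# A short proof that the period annuli of $Q_4$ centers have cyclicity three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meng and Zhao recently proved Żołądek's conjecture that the period annulus of every quadratic center of codimension four has cyclicity three under quadratic perturbations. We give a short proof by Descartes' rule of signs. After division by a fixed positive sequence, the Taylor coefficients of the relevant elliptic integral have third differences of one sign. They therefore change sign at most three times.

## 1. Introduction

The quadratic centers of codimension four, the class $Q_4$, have the normal form
$$
\dot z=-iz+4z^2+2|z|^2+\omega\bar z^{\,2},\qquad \omega\in\mathbb C,\quad |\omega|=2 .
$$
Such a center is *generic* if $\omega\ne\pm2$. The *cyclicity* of its period annulus is the maximal number of limit cycles that can bifurcate from a compact subannulus under small quadratic perturbations.

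**Theorem 1** (Meng–Zhao [MZ]). *The period annulus of every center in $Q_4$ has cyclicity three under quadratic perturbations.*

**Previous work.** Żołądek [Zo] conjectured this value. Iliev settled the two systems $\omega=\pm2$ [I1, I2] and reduced the generic case to counting the zeros of an integral $I(h)$ [I2]. For generic centers, Gavrilov and Iliev [GI] derived the Picard–Fuchs equations and proved the upper bound eight. Zhao [Zh] proved the upper bound five and the lower bound three.

The only earlier proof of the sharp bound that I know is in [MZ]. It shows that a Wronskian formed from ratios of elliptic integrals does not vanish. It uses a concavity result of [Zh], whose proof there relies on the argument principle. It also needs a comparison function, two sign identities for polynomials in three variables obtained from a Riccati equation, and an analysis of a hypothetical first zero of the Wronskian.

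**What is new.** The theorem is not new, but the proof is. We expand $hI'-I$ at the center, in a variable $q$ that runs over $(0,1)$ on the annulus. We show that **its Taylor coefficients change sign at most three times** (Theorem 4), so Descartes' rule bounds the zeros on the whole annulus. The only estimate is Lemma 2, which contains no integrals and comes down to $\frac23>\frac{21}{34}$. None of the steps in the previous paragraph is needed.

We start from the same published facts as [MZ], stated in Section 2. The variable $q$, equation (7) and the series of $J_1,J_2$ also appear in [MZ], up to normalization. They are derived here, and no result of [MZ] is used.

## 2. The published facts we use

For a generic center put $\kappa=4/(2+\operatorname{Re}\omega)>1$ and
$$
H(x,y)=\tfrac23(\kappa-1)x^3-(\kappa-1)x^2y+\tfrac\kappa3y^3-y,\qquad
h_c=-\tfrac23,\qquad h_s=-\tfrac{2}{3\sqrt\kappa}.
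$$
The function $H$ has a nondegenerate local minimum $h_c$ at $(1,1)$. For $h_c<h<h_s$, an oval of $\{H=h\}$ bounds a domain $\Omega_h\subset\{x>0\}$ containing this point. Define
$$
I_{i,j}(h)=\iint_{\Omega_h}x^iy^j\,dx\,dy .
$$
These functions are real analytic on $[h_c,h_s)$; at $h_c$ this follows from the Morse lemma. They vanish at $h_c$. They all have the same positive derivative there, because $x^iy^j=1$ at $(1,1)$. For $\mu\in\mathbb R^4$ put
$$
I=\mu_1hI_{0,0}+\mu_2I_{1,0}+\mu_3I_{0,1}+\mu_4\,(2I_{-1,0}+3\kappa hI_{-1,1}).
$$

**Fact A: reduction to $I$** ([I2, Theorems 1 and 2(iii)], in the coordinates of [GI, §§2–3]). The orbits of the annulus of a generic center are parametrized by $h\in(h_c,h_s)$. If every $I\not\equiv0$ has at most $N$ zeros in this interval, counted with multiplicity, then the cyclicity is at most $N$. Conversely, each $I\not\equiv0$ is the generating function of an analytic one-parameter quadratic perturbation. In that perturbation, each simple zero of $I$ gives a hyperbolic limit cycle tending to the corresponding orbit.

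**Fact B: Picard–Fuchs equations** [GI, §3]. Let primes denote $d/dh$, and put
$$
J_1=I_{0,0}',\quad J_2=I_{1,1}',\quad J_3=I_{-1,0}',\quad J_4=I_{-1,1}',
$$
$$
K=-4hJ_3+(3\kappa h^2-4)J_4,\qquad \rho=9\kappa h^2-4 .
$$
Then
$$
G:=hI'-I=\mu_1h^2J_1-\tfrac23\mu_2J_2-\tfrac{2}{3\kappa}\mu_3\bigl(J_1+(\kappa-1)J_2\bigr)+\mu_4K, \tag{1}
$$
with the constants written out as in [Zh, §3]. Moreover,
$$
-3\kappa hJ_1=\rho J_1'-4(\kappa-1)J_2', \tag{2}
$$
$$
-3\kappa hJ_2=\rho\,(J_1'-J_2'), \tag{3}
$$
$$
J_3=-\tfrac32hJ_3'-J_4', \tag{4}
$$
$$
J_4=-\tfrac2\kappa J_3'-3hJ_4'+\tfrac{4(\kappa-1)}{3\kappa h}J_2'. \tag{5}
$$

**Fact C: the two nongeneric systems.** The cyclicity is three for $\omega=-2$ [I1, Theorem 1.2] and for $\omega=2$ [I2, Theorem 5].

## 3. A change of variable

Fix $\kappa>1$. Put $r=1/\kappa$ and $p=1-r$, so that $0<p,r<1$. Define $q$ by
$$
\tfrac94h^2=1-pq .
$$
This is an analytic change of variable from $[h_c,h_s)$ onto $[0,1)$, and
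$$
\rho=4\kappa p(1-q),\qquad \kappa-1=\kappa p,\qquad \frac d{dh}=-\frac{9h}{2p}\,\frac d{dq}.
$$
From now on dots denote $d/dq$. Equations (2) and (3) become
$$
J_1=6(1-q)\dot J_1-6\dot J_2,\qquad J_2=6(1-q)(\dot J_1-\dot J_2). \tag{6}
$$

We replace $K$ by $Z=\rho J_1-3K$. This function satisfies
$$
36(1-q)(1-pq)\ddot Z-18r\dot Z+5pZ=40p\,J_1,\qquad Z=\dot Z=0\ \text{ at } q=0. \tag{7}
$$
To see this, form the combinations $4\cdot(4)-\kappa h\cdot(5)$ and $4\cdot(4)-3\kappa h\cdot(5)$. They give, respectively,
$$
3K'=15\kappa hJ_4+4(\kappa-1)J_2',\qquad K=-4J_4-h\rho J_4'+4(\kappa-1)hJ_2' .
$$
Eliminate $J_2'$ by (2) and put $D=J_1-J_4$. The result is
$$
Z'=15\kappa hD,\qquad Z=8J_1-12D-3h\rho D' .
$$
In the variable $q$ these equations read
$$
D=-\tfrac{3r}{10p}\dot Z,\qquad Z=8J_1-12D+24\kappa(1-q)(1-pq)\dot D .
$$
Substituting the first into the second gives the differential equation in (7). At $q=0$ all the $J_i$ are equal, so $D=0$ and $3K=4(\kappa-1)J_1=\rho J_1$. This gives the initial conditions.

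Since $h^2$ and $\rho$ are nonconstant affine functions of $q$, formula (1) becomes
$$
G=\nu_1J_1+\nu_2\,qJ_1+\nu_3J_2+\nu_4Z, \tag{8}
$$
where $\mu\mapsto\nu$ is an invertible linear map.

## 4. The Taylor coefficients

We write $\Delta u_n=u_{n+1}-u_n$, and
$$
(a)_k=a(a+1)\cdots(a+k-1),\qquad n^{\underline k}=n(n-1)\cdots(n-k+1).
$$

**Lemma 2.** *For all integers $n\ge0$ and all $r\in[0,1]$,*
$$
S_n(r):=\sum_{k=0}^n\binom nk(-r)^k\,b_k>0,\qquad\text{where}\quad b_k=\frac{(3/2)_k\,(4)_k}{(13/6)_k\,(17/6)_k}.
$$

*Proof.* Apply the linear functional $t^k\mapsto b_k$ to the identity $(1-rt)^n=\bigl(r(1-t)+(1-r)\bigr)^n$. This gives
$$
S_n(r)=\sum_{m=0}^n\binom nm r^m(1-r)^{n-m}S_m(1).
$$
So it suffices to treat $r=1$.

Let $F(a,b;c;x)=\sum_k\frac{(a)_k(b)_k}{(c)_k\,k!}x^k$. We use two identities of formal power series. The first is the binomial series, and the second is Pfaff's transformation [AAR, Theorem 2.2.5]:
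$$
\sum_{n\ge k}\binom nk\frac{(d)_n}{n!}x^n=\frac{(d)_k}{k!}\,\frac{x^k}{(1-x)^{d+k}},\qquad
F\Bigl(a,b;c;\frac{x}{x-1}\Bigr)=(1-x)^aF(a,c-b;c;x).
$$
With $d=13/6$ they give
$$
\begin{aligned}
\sum_{n\ge0}\frac{(13/6)_n}{n!}S_n(1)\,x^n
&=(1-x)^{-13/6}\,F\Bigl(\tfrac32,4;\tfrac{17}6;\frac x{x-1}\Bigr)\\
&=(1-x)^{-2/3}\,F\bigl(\tfrac32,-\tfrac76;\tfrac{17}6;x\bigr)\\
&=(1-x)^{-2/3}\Bigl(1-\tfrac{21}{34}x+\sum_{k\ge2}f_kx^k\Bigr).
\end{aligned}
$$
Here $f_k>0$, because $(-7/6)_k$ has exactly two negative factors when $k\ge2$. The coefficients $c_n$ of $(1-x)^{-2/3}$ are positive, and
$$
\frac{c_n}{c_{n-1}}=1-\frac1{3n}\ge\frac23>\frac{21}{34}\qquad(n\ge1).
$$
Hence $(1-x)^{-2/3}(1-\frac{21}{34}x)$ has positive coefficients, and so does the whole product. ∎

**Proposition 3.** *There are a positive sequence $(e_n)$ and a real sequence $(u_n)$ such that, for $0\le q<1$,*
$$
\begin{aligned}
J_1&=\sum_{n\ge0}(6n-1)(6n-5)\,e_nq^n, &\qquad qJ_1&=\sum_{n\ge0}36n^2\,e_nq^n,\\
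J_2&=\sum_{n\ge0}(5-6n)\,e_nq^n, & Z&=\sum_{n\ge0}u_n\,e_nq^n,
\end{aligned}
$$
*and $\Delta^3u_n<0$ for every $n\ge0$.*

*Proof.* **The first three series.** Let $\alpha_n$ and $\beta_n$ be the Taylor coefficients of $J_1$ and $J_2$ at $q=0$. By (6),
$$
(6n+1)\alpha_n=6(n+1)(\alpha_{n+1}-\beta_{n+1})=6n\alpha_n+(1-6n)\beta_n .
$$
The outer terms give $\alpha_n=(1-6n)\beta_n$. The first equality then gives $(6n+1)\alpha_n=-36(n+1)^2\beta_{n+1}$. With $e_n=\beta_n/(5-6n)$, these two relations say
$$
\alpha_n=(6n-1)(6n-5)\,e_n=36(n+1)^2e_{n+1}. \tag{9}
$$
This gives the stated Taylor series of $J_1$, $qJ_1$ and $J_2$. All the $e_n$ are positive, since $e_0=\beta_0/5>0$ and $(6n-1)(6n-5)>0$ for every integer $n$. Define $u_n$ by writing the Taylor series of $Z$ as $\sum u_ne_nq^n$.

**Convergence.** Since $e_{n+1}/e_n\to1$, the first three series converge for $|q|<1$. So does the fourth, because the linear equation (7) has no singular point in that disc. By real analyticity, the series represent the functions on all of $[0,1)$.

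**The sequence $u_n$.** The coefficient of $q^n$ in (7) gives
$$
36(n+1)(n+2)\,e_{n+2}u_{n+2}-36(n+1)\bigl((1+p)n+\tfrac r2\bigr)e_{n+1}u_{n+1}+p(6n-1)(6n-5)\,e_nu_n=40p\,\alpha_n .
$$
Divide by $\alpha_n$, using (9) and $p=1-r$:
$$
(Tu)_n:=\frac{(n+\frac16)(n+\frac56)}{(n+1)(n+2)}\,u_{n+2}-\frac{2n-r(n-\frac12)}{n+1}\,u_{n+1}+(1-r)\,u_n=40p . \tag{10}
$$

The operator $T$ acts simply on falling factorials. Let $k\ge2$ and $m=n-k+2$. Since $(n+2)^{\underline k}=(n+2)(n+1)\,n^{\underline{k-2}}$ and $(n+1)^{\underline k}=(n+1)\,n^{\underline{k-1}}$, we have
$$
\begin{aligned}
T\,n^{\underline k}
&=\bigl[n^2+n+\tfrac5{36}-2nm+m(m-1)\bigr]\,n^{\underline{k-2}}+r\bigl[n-\tfrac12-(m-1)\bigr]\,n^{\underline{k-1}}\\
&=\bigl(k-\tfrac76\bigr)\bigl(k-\tfrac{11}6\bigr)\,n^{\underline{k-2}}+r\bigl(k-\tfrac32\bigr)\,n^{\underline{k-1}} .
\end{aligned}
$$

Every sequence has a unique Newton expansion $u_n=\sum_k a_k\,n^{\underline k}$, and the sum is finite for each $n$. Here $a_0=a_1=0$, because $u_0=u_1=0$ by (7). Comparing Newton coefficients in (10) gives
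$$
a_2=288p,\qquad \bigl(k-\tfrac16\bigr)\bigl(k-\tfrac56\bigr)a_{k+1}=-r\bigl(k-\tfrac32\bigr)a_k\quad(k\ge2).
$$
Therefore $a_3<0$, and
$$
a_{k+3}=a_3\,\frac{(-r)^k\,(3/2)_k}{(13/6)_k\,(17/6)_k}\qquad(k\ge0).
$$
Finally, $\Delta n^{\underline k}=k\,n^{\underline{k-1}}$ and $(k+3)!=6\,(4)_k$. By Lemma 2,
$$
\Delta^3u_n=\sum_{k=0}^n\binom nk(k+3)!\,a_{k+3}=6a_3\,S_n(r)<0 .\qquad ∎
$$

## 5. Counting signs and zeros

Sign changes of a sequence are counted after deleting its zero terms.

**Theorem 4.** *Let $\kappa>1$ and $\mu\ne0$. The Taylor coefficients of $G=hI'-I$ in the variable $q$ are not all zero, and they change sign at most three times.*

*Proof.* By (8) and Proposition 3, the $n$-th coefficient is $e_nv_n$, where $e_n>0$ and
$$
v_n=\nu_1(6n-1)(6n-5)+36\nu_2n^2+\nu_3(5-6n)+\nu_4u_n .
$$
The three polynomials in $n$ are linearly independent and have degree at most two. Thus $\Delta^3v_n=\nu_4\Delta^3u_n$. Since $\Delta^3u_n<0$ and $\nu\ne0$, the sequence $v$ is not identically zero, and $\Delta^3v$ has no sign change.

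Taking differences removes at most one sign change. Indeed, suppose a sequence $w$ has strictly alternating signs at indices $n_0<\dots<n_\ell$. For each $j=1,\dots,\ell$, there is an $i$ with $n_{j-1}\le i<n_j$ such that $\Delta w_i$ has the sign of $w_{n_j}$. So $\Delta w$ has at least $\ell-1$ sign changes.

Four sign changes of $v$ would therefore force a sign change of $\Delta^3v$, which is impossible. ∎

We now use Descartes' rule of signs for power series, with Laguerre's proof [L].

**Descartes' rule.** *Let $f=\sum g_nq^n\not\equiv0$ be a real power series converging for $|q|<1$. If $(g_n)$ has $N<\infty$ sign changes, then $f$ has at most $N$ zeros in $(0,1)$, counted with multiplicity.*

*Proof.* This is clear for $N=0$. Otherwise, choose a non-integer $\lambda$ between the indices of two consecutive nonzero coefficients of opposite sign. The series
$$
q^{\lambda+1}\frac d{dq}\bigl(q^{-\lambda}f\bigr)=\sum(n-\lambda)\,g_nq^n
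$$
has $N-1$ sign changes. Induction and Rolle's theorem finish the proof. ∎

**Proof of Theorem 1.** By Fact C we may assume that the center is generic.

*Upper bound.* Let $\mu\ne0$. By Theorem 4 and Descartes' rule, $G$ has at most three zeros in $(h_c,h_s)$, counted with multiplicity. The function $I/h$ vanishes at the endpoint $h_c$, and its derivative is $G/h^2$. By Rolle's theorem, $I$ also has at most three zeros in $(h_c,h_s)$, counted with multiplicity. By Fact A, the cyclicity is at most three.

*Lower bound.* Choose any three distinct levels $h_1,h_2,h_3\in(h_c,h_s)$. The three linear equations $I(h_j)=0$ have a solution $\mu\ne0$ in $\mathbb R^4$. By the bound just proved, these three zeros are simple. By Fact A, they give three hyperbolic limit cycles. ∎

The last step also recovers [MZ, Theorem 1.2]: for a generic center, the three limit cycles can be made to bifurcate from any three prescribed orbits.
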